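# Energy Estimators with Stretched-Exponential Convergence for Quantum Fluids in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Grujić, Bogojević and Balaž (*Phys. Lett. A* 360 (2006) 217) constructed energy estimators that converge as $1/N^p$ when used with level $p$ effective actions on $N$ time slices. Their derivation concerns a smooth potential and a fixed system at fixed temperature. Here the hierarchy is adapted to Bose fluids with a singular repulsive core $r^{-m}$. We prove error bounds that are uniform in the particle number and hold down to zero temperature. The path weight is explicit and positive, and it couples only neighbouring slices. If the level grows suitably as the time step $\epsilon$ decreases, the error in the free energy per particle is at most $C\exp[-c(\epsilon\ln^2\epsilon)^{-\nu}]$, where $\nu=(m-2)/(m+2)$. For the Lennard-Jones potential $\nu=5/7$. The associated estimator gives the energy per particle at the same rate wherever the specific heat is bounded. With no assumption on the specific heat, the total energy of $n$ particles is obtained to accuracy $\zeta$ with a number of slices per unit inverse temperature that is polylogarithmic in $n\beta/\zeta$.

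## 1. Introduction

Path integrals [1] turn the thermodynamics of a Bose fluid into an integral with a positive weight. They are the basis of most first-principles calculations for liquid helium [2]. In practice imaginary time is cut into $N$ steps of length $\epsilon=\beta/N$. Since the systems of interest are large and cold, one needs to know the resulting error per particle as the particle number $n$ and the inverse temperature $\beta$ grow.

Bogojević, Balaž and Belić [3] introduced a hierarchy of effective actions whose level $p$ member has error $O(1/N^p)$. Grujić, Bogojević and Balaž [4] found virial estimators that carry this order over to the energy. The construction was extended to many particles in [5], and to high levels by recursion in [6]. It is closely related to the exponential expansion of Makri and Miller [7]. Other routes to high order include gradient-corrected fourth order actions [8–10], extrapolated propagators [11] and the direct approximations of Predescu [12]. In these works the order is derived from short-time expansions and checked numerically.

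Rigorous results cover less ground. Ye and Zhou [13] prove second order convergence of thermal averages for one particle in a smooth potential. The size-dependent Trotter bounds of [14] concern bounded operators. Sjöstrand [15] and Amour *et al.* [16] estimate the logarithm of the heat kernel uniformly in the number of variables, for lattice systems with bounded derivatives. Poisson estimators [17] remove the time step for bounded potentials, but they use a random set of times instead of a fixed discretized action. We know of no earlier bound of arbitrary order for a continuum fluid with a singular core that is uniform in $n$ and $\beta$.

For such a fluid the hierarchy cannot be used as it stands. The level 3 action contains the term $-\epsilon^3|\nabla V|^2/24$. For the Lennard-Jones potential this term behaves as $-r^{-26}$ and dominates all others, so the discretized partition function is infinite. Softening the core is not enough for a uniform estimate, because arbitrarily many particles can still gather in one place.

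In this paper we saturate the repulsion felt by each particle at a height $M$. We then apply the hierarchy to the saturated potential and track the error jointly in $p$, $M$, $n$ and $\beta$. The main result is that the power law of [4] can be replaced by a stretched exponential, with constants that depend neither on $n$ nor on $\beta\ge\beta_0$.

Several tools are borrowed. The coefficients of the action are those of [3,6,7]. The estimator comes from scaling fluctuations about a reference path, as in [2,18]. Dimension-independent derivative norms appear in [15,16], and the cutoff function is a standard one [19]. The bound on close encounters uses Agmon's method [20], in the spirit of the energy–entropy inequalities of [21]. The passage from free energy to energy is a quantitative form of Griffiths' convexity argument [22].

Section 2 defines the action and the estimator and states the convergence theorem. Section 3 proves it. The Appendix lists explicit expressions for $p\le3$.

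## 2. Energy estimators

### 2.1 The model and the saturated potential

Consider $n$ bosons in a $d$-dimensional periodic box of side $L\ge1$, with $n\le\rho L^d$. In units with $\hbar$ and the mass equal to one,

$$H=-\tfrac12\nabla^2+V,\qquad V=\sum_{i<j}v(x_i-x_j),$$

where each pair term is summed over periodic images. We write $Z(\beta)$ for the partition function, given by the Feynman–Kac formula [23]. The energy per particle is $u(\beta)=-n^{-1}\partial_\beta\ln Z$.

Fix exponents $m>\max(2,d)$ and $m'>d$. Let $G(x)=|x|^{-m}$ for $|x|\le1$ and $G(x)=|x|^{-m'}$ for $|x|\ge 1$. We assume that $v$ is even and that

$$v(x)\ge c|x|^{-m}\ \text{ near } x=0,\qquad |\partial^\alpha v(x)|\le C^{|\alpha|+1}|\alpha|!\,|x|^{-|\alpha|}G(x)\ \text{ for all }\alpha. \tag{1}$$

By Cauchy's estimates, the Lennard-Jones potential in $d\le3$ satisfies (1) with $m=12$ and $m'=6$. The density bound $\rho$ and a lower bound $\beta_0>0$ on $\beta$ are arbitrary. **Throughout, $c$, $C$, $C_1$ and $M_0$ denote positive constants that depend only on $v,d,\rho,\beta_0$.** The values of $c$ and $C$ may change from line to line.

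Write $v=w-a$ with $a=a_0(1+|x|^2)^{-m'/2}$. Choose $a_0$ so large that $cG\le w\le CG$. Then $a\le Cw$, and

$$|\partial^\alpha w|\le C^{|\alpha|+1}|\alpha|!\,(1+|x|^{-1})^{|\alpha|}w,\qquad |\partial^\alpha a|\le C^{|\alpha|+1}|\alpha|!\,a. \tag{2}$$

Let $w_{ij}$ and $a_{ij}$ be the periodized values at $x_i-x_j$. The repulsion felt by particle $i$ is $D_i=\frac12\sum_{j\ne i}w_{ij}$.

For a given level $p$, put $\ell=\sum_{r=1}^{2p}1/r$. Let $\chi(t)$ be the probability that $\frac32+U_0+\dots+U_{2p}>t$. Here the $U_r$ are independent, $U_0$ is uniform on $[-\frac14,\frac14]$, and $U_r$ is uniform on $[-\frac1{4r\ell},\frac1{4r\ell}]$ for $r\ge1$. Then $\chi$ is a nonincreasing $C^{2p}$ spline, equal to 1 for $t\le1$ and to 0 for $t\ge2$. Placing one derivative on each of the densities of $U_1,\dots,U_r$ gives

$$|\chi^{(r+1)}|\le2\,r!\,(4\ell)^r,\qquad 0\le r<2p. \tag{3}$$

The saturated potential is

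$$V_M=\sum_i\Phi(D_i)-\sum_{i<j}\chi_i\chi_ja_{ij},\qquad \chi_i=\chi(D_i/M),\qquad \Phi(D)=\int_0^D\chi(t/M)\,dt. \tag{4}$$

It is $C^{2p}$ everywhere, including at collisions. It equals $V$ when all $D_i\le M$. We write $H_M$ and $Z_M$ for the corresponding Hamiltonian and partition function. The height $M$ fixes the following scales:

$$g=M^{1/2-1/m},\qquad \kappa=C_1M^{1/m}\ln M,\qquad \omega=g\kappa^2,\qquad A=g^2\kappa^2=C_1^2M\ln^2M. \tag{5}$$

The constant $C_1$ is chosen in Lemma 1.

### 2.2 Effective actions

For $x,y\in\mathbb R^{nd}$ define

$$W_1(x,y)=\int_0^1V_M(sx+(1-s)y)\,ds,$$

$$W_r(x,y)=\frac12\int_0^1s^{r-1}\Big[\nabla^2W_{r-1}-\sum_{\mu+\mu'=r-1}\nabla W_\mu\cdot\nabla W_{\mu'}\Big](sx+(1-s)y,\,y)\,ds. \tag{6}$$

Here $\mu,\mu'\ge1$, and $\nabla$ acts on the first argument. Let $T_r(\bar x,\delta)$ be the Taylor polynomial of degree $2(p-r)$ in $\delta$ of $W_r(\bar x+\delta/2,\bar x-\delta/2)$.

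Fix an odd smooth function $\theta$ with $\theta(t)=t$ for $|t|\le\frac18$, $|\theta|\le\frac14$, $0\le\theta'\le1$ and $\theta''$ bounded. We clip each component of a step by setting $\tilde\delta_l=\theta(\kappa\delta_l)/\kappa$. The potential part of the action for one step is

$$\mathcal W(\bar x,\delta;\epsilon)=\sum_{r=1}^p\epsilon^r\,T_r(\bar x,\tilde\delta). \tag{7}$$

Where saturation and clipping are inactive, this is the level $p$ action of [3–6].

With $\delta_k=q_{k+1}-q_k$ and $\bar q_k=(q_{k+1}+q_k)/2$, the discretized partition function is

$$Z_N(\beta)=(2\pi\epsilon)^{-Nnd/2}\int Dq\,\exp\Big\{-\sum_{k=0}^{N-1}\Big[\frac{\delta_k^2}{2\epsilon}+\mathcal W(\bar q_k,\delta_k;\epsilon)\Big]\Big\}. \tag{8}$$

The symbol $\int Dq$ integrates $q_0$ over $[0,L)^{nd}$ and $q_1,\dots,q_{N-1}$ over $\mathbb R^{nd}$. It also averages over permutations $P$ and sums over $z\in\mathbb Z^{nd}$, with $q_N=Pq_0+Lz$. Averages with the positive weight in (8) are written $\langle\cdot\rangle$.

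### 2.3 The estimator

The estimator of [4] follows from dilating the whole path, which is not possible in a periodic box. We dilate only the fluctuations inside blocks.

Let $N=bJ$, and divide the path into $J$ blocks of $b$ steps, each of duration $\tau=b\epsilon$. Let $R_j$ be the displacement across block $j$. Write $q_k=\hat q_k+\xi_k$, where $\hat q$ interpolates linearly between the block ends. Under $\beta\to s\beta$ we substitute $\xi\to\sqrt s\,\xi$, keeping $N,p,M$ fixed. This gives $Z_N(s\beta)=(2\pi\epsilon)^{-Nnd/2}\int Dq\,e^{-S(s)}$, where

$$S(s)=\frac{Jnd}2\ln s+\sum_j\frac{R_j^2}{2s\tau}+\sum_k\frac{(\xi_{k+1}-\xi_k)^2}{2\epsilon}+\sum_k\mathcal W_k(s). \tag{9}$$

Here $\mathcal W_k(s)$ is (7) evaluated on step $k$ of the path $\hat q+\sqrt s\,\xi$, with time step $s\epsilon$. The energy estimator is $E=S'(1)/\beta$, that is,

$$\beta E=\frac{Jnd}2-\sum_j\frac{R_j^2}{2\tau}+\sum_k\Big[\epsilon\,\partial_\epsilon+\tfrac12\bar\xi_k\cdot\nabla_{\bar x}+\tfrac12(\xi_{k+1}-\xi_k)\cdot\nabla_\delta\Big]\mathcal W, \tag{10}$$

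with $\bar\xi_k=(\xi_{k+1}+\xi_k)/2$. For $b=1$ this is the kinetic estimator, and for large $b$ it is of virial type. Its mean per particle is

$$u_N(\beta)=\langle E\rangle/n=-n^{-1}\partial_\beta\ln Z_N.$$

### 2.4 Convergence

**Theorem.** *Let $\beta\ge\beta_0$, $M\ge M_0$, $1\le p\le g$, $\epsilon A\le cp$ and $\tau\omega\le1$. Put*

$$\eta=Ce^{-cg}+CA\,(C\epsilon\omega)^p,\qquad B=C(A+1/\tau). \tag{11}$$

*Then the following hold.*

*(a) The partition functions satisfy $|\ln Z_N(\beta)-\ln Z(\beta)|\le n\beta\eta$.*

*(b) For $0<h\le\frac12$, let $I_h$ be the interval $[u((1+h)\beta),\,u((1-h)\beta)]$. Then*

$$\operatorname{dist}(u_N(\beta),I_h)\le\frac{3\eta}h+Bh,\qquad \big\langle\operatorname{dist}(E/n,I_h)\big\rangle\le2\Big(\frac{3\eta}h+Bh+\frac1{n\beta h}\Big).$$

*(c) For every $C^1$ function $\varphi$ supported in $[\frac12,\frac32]$,*

$$\Big|\int\varphi(s)\,[u_N(s\beta)-u(s\beta)]\,ds\Big|\le2\eta\int|\varphi'(s)|\,ds.$$

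Nothing is assumed about phase transitions. The hypotheses imply $\epsilon\omega\le c$, so $b=1$ is always allowed.

Let $c_V$ be the largest value of the exact specific heat per particle on $[\beta/2,3\beta/2]$. The end points of $I_h$ lie within $2c_Vh/\beta$ of $u(\beta)$. For $\eta\le\frac14$, the choice $h=\sqrt\eta$ therefore gives

$$|u_N(\beta)-u(\beta)|\le(3+B+2c_V/\beta)\sqrt\eta. \tag{12}$$

**Growing level.** For small $\epsilon$, choose $M$ so that $\epsilon\omega$ equals a small constant, and take $p=\lfloor g\rfloor$. Then $\eta\le Ce^{-cg}$. By (5), $g$ is comparable to $(\epsilon\ln^2\epsilon)^{-\nu}$, where $\nu=(m-2)/(m+2)$. Since $B$ is bounded by a power of $g$, we obtain the main result:

$$\frac{|\ln Z_N-\ln Z|}{n\beta}\le Ce^{-c(\epsilon\ln^2\epsilon)^{-\nu}},\qquad |u_N-u|\le C\Big(1+\frac{c_V}\beta\Big)e^{-c(\epsilon\ln^2\epsilon)^{-\nu}}. \tag{13}$$

**Total energy.** Section 3.5 shows that $c_V\le Cn\beta^2$ always holds. Let $\zeta>0$ and suppose that $\Lambda=\ln(n\beta/\zeta)\ge2$. By (13), the total energy has bias at most $\zeta$ with

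$$N/\beta=O(\Lambda^{1/\nu}\ln^2\Lambda). \tag{14}$$

This holds even at a first order transition. By comparison, an error law $n\epsilon^p$ requires $N/\beta\sim(n/\zeta)^{1/p}$.

**Fixed level.** Take $g$ to be a large multiple of $p\ln(1/\epsilon)$. Then $\eta=O(\epsilon^p)$ up to a power of $\ln(1/\epsilon)$. The free energy and the temperature-averaged energy in (c) thus converge at order $p$, up to logarithms, uniformly in $n$ and $\beta$. At a single temperature, (12) guarantees order $p/2$.

If $\tau$ is comparable to $1/A$, then $B$ is also a power of $\ln(1/\epsilon)$. Taking $h=\max\{\sqrt\eta,(n\beta B)^{-1/2}\}$ in (b) gives

$$\langle|E/n-u|\rangle\le C(B+c_V/\beta)\big[\sqrt\eta+(n\beta B)^{-1/2}\big]. \tag{15}$$

So the bound on the statistical error of a single sample decreases as $n^{-1/2}$, and grows only as a power of $\ln(1/\epsilon)$.

## 3. Analytical results

We compare $Z$ with $Z_M$, and then $Z_M$ with $Z_N$. The statements about the energy follow by convexity.

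### 3.1 Derivatives of the saturated potential

Call particle $i$ *active* if $D_i<2M$. Since $w\ge cG$, every image of every other particle is at distance at least $r_M=cM^{-1/m}$ from an active one. The balls of radius $r_M/2$ around the images of the active particles are therefore disjoint. Comparing sums with integrals over these balls gives, for every particle $k$,

$$\sum_{i\ne k,\ i\text{ active}}a_{ik}\le CM^{d/m},\qquad \sum_{i\ne k,\ i\text{ active}}w_{ik}\le Cr_M^{-d}\int_{|x|\ge r_M/2}G\le CM. \tag{16}$$

For a function on $\mathbb R^{nd}$, with indices $l$ running over all $nd$ coordinates, define

$$[f]_0=\frac{\sup|f|}{nd},\qquad [f]_j=\sup_x\max_{l_1}\sum_{l_2,\dots,l_j}|\partial_{l_1}\cdots\partial_{l_j}f(x)|\quad(j\ge1).$$

**Lemma 1.** *For $C_1$ large enough, $M\ge M_0$ and $p\le g$, we have $[V_M]_j\le A\,j!\,\kappa^j$ for $0\le j\le2p$.*

*Proof.* By (16), $|V_M|\le CMn$, which settles $j=0$.

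Say that $f$ has type $(F,K)$ at a point if $\sum_{l_1,\dots,l_r}|\partial_{l_1}\cdots\partial_{l_r}f|\le F\,r!\,K^r$ there for $0\le r<2p$. By the Leibniz rule, a product of at most four functions of types $(F_i,K)$ has type $(\prod F_i,4K)$.

Let $l$ be a coordinate of particle $k$. Then

$$\partial_lV_M=\sum_i\chi_i\,\partial_lD_i-\frac1M\sum_i\chi'(D_i/M)\,\partial_lD_i\sum_{j\ne i}\chi_ja_{ij}-\chi_k\sum_{j\ne k}\chi_j\,\partial_la_{kj}.$$

Only cutoff factors belonging to active particles contribute to this expression or to its derivatives. Put $\kappa_0=CM^{1/m}$. For active $i$, the bounds (2) give the following types:

- $D_i/M$ has type $(C,\kappa_0)$;
- $\partial_lD_i$ has type $(C\kappa_0w_{ik},\kappa_0)$ if $i\ne k$, and $(C\kappa_0M,\kappa_0)$ if $i=k$;
- $a_{ij}$ and $\partial_la_{ij}$ have type $(Ca_{ij},\kappa_0)$.

By (3), the Taylor coefficients of order $r$ of $\chi$ and $\chi'$ are at most $2(4\ell)^r$. By Faà di Bruno's formula, the exponential generating series of the derivative sums of $\chi_i$ and $\chi'(D_i/M)$ are majorized by

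$$2\sum_r(4\ell)^r\Big(\frac{C\kappa_0t}{1-\kappa_0t}\Big)^r,\quad\text{and hence by}\quad \frac2{1-(1+4C\ell)\kappa_0t}.$$

Both functions thus have type $(2,C\ell\kappa_0)$, and $\ell\le C\ln M$. Multiplying the types and summing with (16) shows that $\partial_lV_M$ has type $(C\kappa_0M,\,C\kappa_0\ln M)$. The lemma follows for large $C_1$. ∎

### 3.2 The error due to saturation

**Lemma 2.** *For $M\ge M_0$ and $\beta\ge\beta_0/4$, we have $|\ln Z_M-\ln Z|\le Cn\beta e^{-cg}$. The constants do not depend on $p$.*

*Proof.* We may assume $n\ge2$. We first bound the probability that $D_1\ge M/2$ in the Gibbs state $\langle\cdot\rangle_M$ of $H_M$. The only quantitative bound on derivatives of $\chi$ that we use is $|\chi'|\le2$.

*Removing a particle.* A circle marks quantities of the system without particle 1. Put $U=V_M-V_M^\circ$. For $i\ge2$ we have $D_i=D_i^\circ+w_{1i}/2$. Therefore

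$$0\le\Phi(D_i)-\Phi(D_i^\circ)\le\min(w_{1i},2M),\qquad 0\le\chi_i^\circ-\chi_i\le\min(1,w_{1i}/M).$$

The change in the attraction among particles $2,\dots,n$ is nonnegative. It is at most $\sum_i(\chi_i^\circ-\chi_i)\sum_{j\ne i}\chi_j^\circ a_{ij}$. Together with (16), this gives

$$\min(D_1,M)-CM^{d/m}\le U\le C\sum_{j\ge2}\min(w_{1j},M). \tag{17}$$

The average of the right side over $x_1$ is at most $CM^{1-d/m}$.

Let $Z^{(1)}\ge L^d(2\pi\beta)^{-d/2}$ be the partition function of one free particle. In the Feynman–Kac formula for $Z_M$, keep only the permutations that fix particle 1. At each time, the position on its free loop is uniform in the box. Jensen's inequality therefore gives

$$Z_M\ge n^{-1}Z^{(1)}Z_M^\circ\,e^{-C\beta M^{1-d/m}}. \tag{18}$$

Put $H'=H_M-U=-\frac12\nabla_1^2+H_M^\circ$. The symmetrizer can be written as $\Pi=n^{-1}(1+\sum_{j\ge2}P_{1j})\Pi^\circ$, where $P_{1j}$ is a transposition.

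In $\operatorname{Tr}\Pi e^{-\beta H'}$, the identity term gives $Z^{(1)}Z_M^\circ/n$. Each transposition gives $1/n$ times the trace of the contraction $e^{\beta\nabla^2/2}$ against a one-particle reduction of the positive operator $\Pi^\circ e^{-\beta H_M^\circ}$. That trace is at most $Z_M^\circ$. With (18),

$$\frac{\operatorname{Tr}\Pi e^{-\beta H'}}{Z_M}\le\big(1+\rho(2\pi\beta)^{d/2}\big)e^{C\beta M^{1-d/m}}. \tag{19}$$

*Close encounters.* Let $f$ be the continuous function that is 0 below $M/4$, 1 above $M/2$, and linear in between. Put $F=e^{c_0gf(D_1)}-1$, with $c_0$ a small constant.

By (2), $|\nabla D_1|^2\le CM^{2+2/m}$ where $D_1\le M/2$. Since $g^2M^{2/m}=M$, we can choose $c_0$ so that

$$|\nabla F|^2\le\frac M{10}(F^2+1).$$

By (17), $U\ge M/5$ wherever $F\neq0$.

For a symmetric eigenfunction $\psi$ of $H_M$ with eigenvalue $\mathcal E$, integration by parts gives

$$(\psi,F^2U\psi)=\tfrac12(\psi,|\nabla F|^2\psi)+(F\psi,(\mathcal E-H')F\psi).$$

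In the last term we use the operator inequality

$$\mathcal E-H'\le \frac M{10}+\beta^{-1}e^{\beta(\mathcal E-H'-M/10)}.$$

Summing over $\psi$ with weights $e^{-\beta\mathcal E}/Z_M$ yields

$$\frac M5\langle F^2\rangle_M\le\frac M{20}\big(\langle F^2\rangle_M+1\big)+\frac M{10}\langle F^2\rangle_M+\frac{e^{-\beta M/10}}{\beta Z_M}\operatorname{Tr}\big(\Pi Fe^{-\beta H'}F\big).$$

The kernel of $e^{-\beta H'}$ is positive and $0\le F\le e^{c_0g}$. The trace is therefore at most $e^{2c_0g}\operatorname{Tr}\Pi e^{-\beta H'}$. By (19), the whole last term is at most 1 when $M\ge M_0$ and $\beta\ge\beta_0/4$. Hence $\langle F^2\rangle_M\le2$, and

$$\operatorname{Prob}_M(D_1\ge M/2)\le Ce^{-cg}. \tag{20}$$

*Removing the saturation.* Keep $\chi$ fixed and double $M$. By (4) and (16),

$$|V_{2M}-V_M|\le CM\,\#\{i:D_i>M\}.$$

By the Peierls–Bogoliubov inequality, $\ln Z_M-\ln Z_{2M}$ lies between $\beta\langle V_{2M}-V_M\rangle_{2M}$ and $\beta\langle V_{2M}-V_M\rangle_M$. We apply (20) in both ensembles and obtain

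$$|\ln Z_M-\ln Z_{2M}|\le Cn\beta Me^{-cg}.$$

As $M\to\infty$, $\Phi(D_i)$ increases to $D_i$, and the attractive part converges boundedly away from collisions. Dominated convergence in the Feynman–Kac formula gives $Z_M\to Z$. Summing over $M,2M,4M,\dots$ proves the lemma. ∎

### 3.3 The short-time amplitude

From here until the theorem is proved, we measure lengths in units of $1/\kappa$ and times in units of $1/\kappa^2$. Then $A=g^2$ and $\omega=g$. Lemma 1 and the hypotheses of the theorem give

$$[V_M]_j\le g^2j!,\qquad p\le g,\qquad \epsilon g\le c,\qquad \epsilon^3g^4\le p. \tag{21}$$

For functions of $(x,y)$, we extend $[\,\cdot\,]_j$ by also summing each derivative over its two choices $\partial_{x_l}$ and $\partial_{y_l}$. The substitution $x\to sx+(1-s)y$ does not increase these norms when $0\le s\le1$. Moreover,

$$[\nabla^2f]_j\le[f]_{j+2},\qquad [\nabla f\cdot\nabla\tilde f]_j\le\sum_{i=0}^j\binom ji[f]_{i+1}[\tilde f]_{j-i+1}. \tag{22}$$

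To obtain the second rule for $j\ge1$, first sum the factor that does not carry the index $l_1$, holding the contracted index fixed. For $j=0$ it is immediate.

Write $(t)_j=t(t+1)\cdots(t+j-1)$. We claim that

$$[W_r]_j\le g^2(16g)^{r-1}r^{-3}(2r-1)_j,\qquad r\le p,\quad j\le2(p-r)+2. \tag{23}$$

For $r=1$ this is (21). For $r\ge2$ we use induction, noting that the integral in (6) supplies a factor $1/r$. Relative to the right side of (23), the Laplacian term contributes at most

$$\frac{r^2(2r-3)}{16g(r-1)^2}\le\frac r{2g}\le\frac12.$$

For the quadratic term we use (22) and Vandermonde's identity,

$$\sum_i\binom ji(2\mu)_i(2\mu')_{j-i}=(2r-2)_j.$$

Its relative contribution is at most

$$\frac{2r^2}{16^2}\sum_{\mu+\mu'=r-1}\frac1{\mu^2\mu'^2}\le\frac{14r^2}{16^2(r-1)^2}<\frac12.$$

This proves (23).

Let $K_0$ be the free heat kernel on $\mathbb R^{nd}$. Write $K=K_0e^{-W}$ for the kernel of $e^{-tH_M}$, with $V_M$ extended periodically. The Brownian bridge representation of $e^{-W}$ shows that $W$ is symmetric in $x,y$ and that

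$$|\partial_{y_l}W(x,y;t)|\le t[V_M]_1\le tg^2. \tag{24}$$

Put $W^{(p)}=\sum_{r\le p}t^rW_r$ and $K^{(p)}=K_0e^{-W^{(p)}}$. Equation (6) says that $(r+(x-y)\cdot\nabla)W_r$ equals $V_M$ for $r=1$, and equals half the square bracket for $r\ge2$. Direct differentiation then gives $(\partial_t+H_M)K^{(p)}=-\mathcal RK^{(p)}$, where

$$\mathcal R=-\tfrac12t^p\nabla^2W_p+\tfrac12\sum_{\mu,\mu'\le p,\ \mu+\mu'\ge p}t^{\mu+\mu'}\nabla W_\mu\cdot\nabla W_{\mu'}.$$

By (23), for $16gt\le1$ we have $|\mathcal R|\le\mathcal R_*(t):=nd\,g^2(16gt)^p$.

The kernels $K^{(p)}\exp(\pm\int_0^t\mathcal R_*)$ are thus a supersolution and a subsolution with the same initial data as $K$. By Duhamel's formula and the positivity of $K$, they enclose $K$. Hence, for all $x,y$,

$$|W-W^{(p)}|\le nd\,\epsilon g^2(16\epsilon g)^p\quad\text{at }t=\epsilon. \tag{25}$$

Since this holds for all small $\epsilon$, each $W_r$ is symmetric. Only even powers of $\delta$ therefore occur in its Taylor expansion.

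We next pass from $W^{(p)}$ to $\mathcal W$. Replacing $\delta$ by $\tilde\delta$ changes $W_r$ by at most $[W_r]_1\sum_l|\delta_l-\tilde\delta_l|$. The Taylor remainder has order $i=2(p-r+1)$. By the arithmetic–geometric mean inequality, it is at most $[W_r]_i\sum_l|\tilde\delta_l|^i/i!$. Since $(2r-1)_i/i!\le2^{2r-2+i}$, we find

$$|W^{(p)}-\mathcal W|\le\sum_le(\delta_l),\qquad e(t)=\epsilon g^2\Big[2|t|\,\mathbf 1_{|t|>1/8}+\sum_{j=1}^p(64\epsilon g)^{p-j}\,(2\theta(t))^{2j}\Big]. \tag{26}$$

We bound $e(t)$ in two ways. First, $|\theta(t)|\le\min(|t|,\frac14)$. For $\epsilon g\le1/128$ this gives

$$e(t)\le24\epsilon g^2t^2\le t^2/(16\epsilon).$$

Second, $2|t|\mathbf 1_{|t|>1/8}\le(8t)^{2p}$, and $t^{2j}\le(16\epsilon g)^je^{t^2/16\epsilon}$ for $j\le p\le g$. This gives

$$e(t)\le\lambda e^{t^2/16\epsilon},\qquad \lambda=\epsilon g^2(C\epsilon g)^p.$$

Combining the two bounds through $e^X\le1+Xe^X$, we obtain

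$$e^{e(t)}\le1+\lambda e^{t^2/8\epsilon}. \tag{27}$$

### 3.4 The partition function

The error (26) is large on long steps. We need to show that such steps contribute little in the interacting system, without losing a factor that depends on $n$ or $\beta$. We do this by dominating the error with a bounded operator.

Put $\lambda'=e^{p+1}\lambda$ and

$$Q=\prod_l\big(1+\lambda'e^{\epsilon\partial_l^2/2}\big).$$

Let $k_\epsilon$ be the one-dimensional heat kernel. By (24), the kernel of $e^{-\epsilon H_M}Q$ at $(x,y)$ is at least

$$e^{-W(x,y)}\prod_l\Big[k_\epsilon(\delta_l)+\lambda'\int k_\epsilon(\delta_l-z)\,k_\epsilon(z)\,e^{-\epsilon g^2|z|}dz\Big],\qquad\delta=x-y.$$

By Jensen's inequality, the integral is at least $k_{2\epsilon}(\delta_l)\exp[-\epsilon g^2(|\delta_l|/2+\sqrt\epsilon)]$. We also have

$$\frac{k_{2\epsilon}(t)}{k_\epsilon(t)}=\frac{e^{t^2/4\epsilon}}{\sqrt2},\qquad \epsilon g^2\Big(\frac{|t|}2+\sqrt\epsilon\Big)\le\frac{t^2}{8\epsilon}+\epsilon^3g^4+\frac12.$$

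By (21), the integral is therefore at least $e^{-p-1}k_\epsilon(\delta_l)e^{\delta_l^2/8\epsilon}$. With (27), we obtain the pointwise bound

$$K(x,y)\exp\sum_le(\delta_l)\le(e^{-\epsilon H_M}Q)(x,y). \tag{28}$$

Let $\langle\cdot\rangle_*$ be the average over $N$-slice paths weighted with the exact amplitude $K$. Its normalization is $Z_M$. Put $Y=\sum_{k,l}e(\delta_{k,l})$.

We multiply (28) over the steps and integrate with $\int Dq$. The operator $Q$ commutes with permutations and has norm $(1+\lambda')^{nd}$ on the periodic box. Hölder's inequality for trace norms on the symmetric subspace gives

$$Z_M\langle e^Y\rangle_*\le\operatorname{Tr}\Pi\,(e^{-\epsilon H_M}Q)^N\le\|Q\|^NZ_M\le e^{Nnd\lambda'}Z_M.$$

By Jensen's inequality, we also have

$$\ln\langle e^{-Y}\rangle_*\ge-\langle Y\rangle_*\ge-Nnd\lambda'.$$

Now $Z_N/Z_M=\langle\exp\sum_k(W-\mathcal W)\rangle_*$. Equations (25) and (26) then yield

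$$|\ln Z_N-\ln Z_M|\le Cn\beta g^2(C\epsilon g)^p.$$

Restoring units and adding Lemma 2 proves part (a).

After adjusting the constants, the same argument applies to $s\beta$ for all $s\in[\frac12,\frac32]$, so that

$$|\ln Z_N(s\beta)-\ln Z(s\beta)|\le sn\beta\eta. \tag{29}$$

The $s$-derivative of $\ln Z_N(s\beta)-\ln Z(s\beta)$ is $-n\beta[u_N(s\beta)-u(s\beta)]$. Integration by parts therefore proves part (c).

### 3.5 The energy

We first show that

$$\Big\langle\sup_{1/2\le s\le3/2}|S''(s)|\Big\rangle\le n\beta B. \tag{30}$$

Consider the term of degree $i$ in $T_r(\bar x,\tilde\delta)$. By (23), its coefficient tensor and the first two $\bar x$-derivatives of that tensor have norms at most $g^2(16g)^{r-1}(i+2)^22^{2r+i}$. The factors $\tilde\delta$ supply $4^{-i}$, and each $\delta$-derivative costs at most a factor $Ci$.

The sum over $i$ converges. As a function of $(\bar x,\delta)$, the clipped polynomial therefore satisfies

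$$[T_r]_j\le Cg^2(64g)^{r-1},\qquad j=0,1,2.$$

The norm $[\,\cdot\,]_2$ bounds the operator norm of the Hessian. Summing over $r$ with $\epsilon g\le c$, and using the chain rule, we get

$$|\mathcal W|\le C\epsilon g^2nd,\qquad|\mathcal W_k''(s)|\le C\epsilon g^2\big(nd+\xi_k^2+\xi_{k+1}^2\big).$$

Since $\tau g\le1$, it follows from (9) that

$$|S''(s)|\le C\big(Jnd+n\beta g^2+X\big),\qquad X=\sum_j\frac{R_j^2}{4\tau}+\frac\epsilon{\tau^2}\sum_k\xi_k^2. \tag{31}$$

Let $\langle\cdot\rangle_0$ be the ensemble with $\mathcal W=0$, and let $Z_0$ be its partition function. In this ensemble the two sums in $X$ are independent.

The exponential of the first sum has mean $2^{Jnd/2}Z_0(2\beta)/Z_0(\beta)$, which is at most $2^{Jnd/2}$.

The second sum consists of $Jnd$ independent nonnegative Gaussian quadratic forms. Each has mean at most $\frac14$, because each component of the bridge $\xi_k$ has variance at most $\tau/4$. Diagonalizing a form shows that its exponential has mean at most $\sqrt2$. Hence $\ln\langle e^X\rangle_0\le Jnd\ln2$.

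The relative entropy of the ensemble (8) with respect to the free one is at most $2\sup|\sum_k\mathcal W|\le Cn\beta g^2$. The entropy inequality then gives

$$\langle X\rangle\le Cn\beta g^2+Jnd\ln2.$$

Since $J=\beta/\tau$, this and (31) prove (30).

Now put $u_\pm=u((1\pm h)\beta)$, and write

$$X_\pm=S(1\pm h)-S(1)=\pm h\beta E+\varrho_\pm.$$

By (30), $\langle|\varrho_\pm|\rangle\le h^2n\beta B$. By (29) and the convexity of $\ln Z$ in $\beta$,

$$\ln\langle e^{-X_\pm}\rangle=\ln\frac{Z_N((1\pm h)\beta)}{Z_N(\beta)}\le\mp hn\beta u_\pm+3n\beta\eta.$$

Put $Y_\pm=-X_\pm-\ln\langle e^{-X_\pm}\rangle$. On every path,

$$\pm\Big(u_\pm-\frac En\Big)\le\frac{Y_\pm+|\varrho_\pm|}{hn\beta}+\frac{3\eta}h.$$

Since $\langle e^{Y_\pm}\rangle=1$, we have $\langle Y_\pm\rangle\le0$ and $\langle\max(Y_\pm,0)\rangle\le1$. Averaging the last display gives the first inequality in (b). Averaging its positive part gives the second. This completes the proof of the theorem. ∎

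It remains to justify the bound $c_V\le Cn\beta^2$ used in (14). We return to the original units. Lemma 2 at $M=M_0$, together with $|V_{M_0}|\le Cn$, gives $|\ln Z-\ln Z_0|\le Cn\beta$ on $[\beta/4,2\beta]$.

The function $Z_0$ decreases with $\beta$, while $\beta^{nd/2}Z_0$ increases, as is seen from (8) with $N=1$ and $\mathcal W=0$. So $\ln Z$ varies by at most $Cn\beta$ on that interval.

In every Gibbs state with inverse temperature in $[\beta/2,3\beta/2]$, the means of $e^{\pm\beta H/4}$ are then at most $e^{Cn\beta}$. Markov's inequality bounds the mean of $H^2$ by $Cn^2$, and the claim follows.

In summary, saturating the potential makes the hierarchy of effective actions and energy estimators well defined for Lennard-Jones bosons at any density. With a growing level, the error per particle falls faster than any power of the time step, uniformly in system size and temperature, as stated in (13).

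These results bound the number of time slices. They do not bound the cost of evaluating the level $p$ action, which grows rapidly with $p$, or the mixing time of a sampling algorithm. The constants have not been optimized, and no simulations were performed. The proof relies on positive weights and does not cover fermions. We have not shown that the exponent $\nu$ is optimal.

## Appendix: Energy estimators to level $p=3$

On steps where clipping is inactive, $\mathcal W=\sum_{j=1}^p\sigma^{(j)}$. The terms are those of [5], with $V$ replaced by $V_M$ and evaluated at $\bar q_k$:

$$\sigma^{(1)}=\epsilon V_M,\qquad\sigma^{(2)}=\frac{\epsilon^2}{12}\nabla^2V_M+\frac\epsilon{24}(\delta\cdot\nabla)^2V_M,$$

$$\sigma^{(3)}=-\frac{\epsilon^3}{24}|\nabla V_M|^2+\frac{\epsilon^3}{240}\nabla^4V_M+\frac{\epsilon^2}{480}(\delta\cdot\nabla)^2\nabla^2V_M+\frac\epsilon{1920}(\delta\cdot\nabla)^4V_M.$$

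Each term satisfies $(\epsilon\partial_\epsilon+\frac12\delta\cdot\nabla_\delta)\sigma^{(j)}=j\sigma^{(j)}$. Let $R(k)$ be the displacement across the block that contains step $k$. If no step is clipped, (10) becomes

$$E=\frac{nd}{2\tau}-\frac1{2\beta\tau}\sum_{j=1}^JR_j^2+\frac1\beta\sum_{k=0}^{N-1}\sum_{j=1}^p\Big[j+\frac12\bar\xi_k\cdot\nabla_{\bar x}-\frac{R(k)}{2b}\cdot\nabla_\delta\Big]\sigma^{(j)}(\bar q_k,\delta_k).$$

The estimators of [4] have the operator $j+\frac12\bar q_k\cdot\nabla_{\bar x}$ in place of the square bracket, and they lack the first two terms.
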